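\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}
\newtheorem{qu}{Question}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Classification of infinity harmonic functions over exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the infinity harmonic functions of linear growth on exterior domains. Each one differs by a bounded function from exactly one model: a cone, a linear function, or an explicit solution built from the Jacobi theta function. For every model the exterior Dirichlet problem has exactly one solution. In particular, the deviation from an asymptotic plane is either bounded or of exact order $|x|^{1/2}$. This answers both questions of Hong and Zhao.
\end{abstract}

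\maketitle

\section{Introduction}

Let $n\geq2$. A continuous function on an open subset of $\R^n$ is an infinity harmonic function (IHF) if it solves
$$\triangle_\infty u:=\sum_{i,j}u_{x_i}u_{x_j}u_{x_ix_j}=0$$
in the viscosity sense. By [CEG01], this is equivalent to the \textit{comparison with cones property (CCP)}. The basic theory can be found in [ACJ04].

Throughout, $A$ is compact, $0\in A\subset B_1$ and $\Omega:=\R^n\backslash A$. An \textit{exterior IHF} is a function $u\in C(\bar\Omega)$ which is an IHF in $\Omega$. We write $x=(x',t)$ with $t=x_n$, and $r=|x'|$.

Building on [SWY08], Hong and Zhao [HZ19] proved that an exterior IHF of linear growth either stays at bounded distance from a cone $\lambda|x|$, $\lambda\in\R$, or satisfies $u=a\cdot x+o(|x|)$ with $a\neq0$. They also constructed solutions with given boundary values at bounded distance from a given cone or plane. They asked whether these solutions are unique. They also asked whether the error $o(|x|)$ is bounded for an example in [SWY08], and if not, how large it can be.

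To answer these questions we need a third kind of model. For $s>0$ put
\begin{gather*}
w(\theta,s):=\sum_{m\in\mathbb Z}e^{-m^2s}\cos m\theta,\qquad K:=-w-w_{\theta\theta},\\
Z:=e^s\big(w_{\theta\theta}\sin\theta-w_\theta\cos\theta,\ -w_{\theta\theta}\cos\theta-w_\theta\sin\theta\big).
\end{gather*}
We will show that $Z$ maps $(0,\pi)\times(0,\infty)$ homeomorphically onto the half plane $\Pi:=\{(r,t):r>0\}$, and that
$$\Theta(x):=K\big(Z^{-1}(|x'|,t)\big)$$
extends to a $1$-Lipschitz function on $\R^n$ which is an IHF in $\R^n\backslash\{0\}$. Set $\Theta_\ell(x):=\ell\,\Theta(x/\ell)$ for $\ell\in\R\backslash\{0\}$, and $\Theta_0(x):=t$. The \textit{models} are the functions
$$\lambda|x|\quad(\lambda\in\R)\qquad\mbox{and}\qquad P_{a,\ell}(x):=|a|\,\Theta_\ell(O_ax)\quad(a\neq0,\ \ell\in\R),$$
where $O_a$ is any orthogonal map sending $a/|a|$ to $e_n$. Thus $P_{a,0}=a\cdot x$. Let $\gamma_2:=4/3$, and for $n\geq3$ let $\gamma_n>1$ be the exponent in Theorem \ref{L} below.

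\begin{thm}\label{t1}
Let $u$ be an exterior IHF satisfying one of the following conditions.

(A) $u$ lies above or below some affine function.

(B) $u(x)=o(|x|^{\gamma_n})$ as $x\to\infty$; for instance, $u$ has linear growth.

\noindent Then there is exactly one model $P$ such that $u-P$ is bounded, and $u-P$ attains its maximum and minimum on $\partial\Omega$. If $P=P_{a,\ell}$, then
$$u(x)=a\cdot x-\kappa|a|\operatorname{sgn}(\ell)\sqrt{|\ell|\operatorname{dist}(x,\R a)}+o(|x|^{1/2}),\qquad \kappa:=2(2\pi/e)^{1/4}.$$
\end{thm}

The implication (B)$\Rightarrow$(A) rests on a Liouville theorem for entire solutions. For $n=2$ and linear growth this is due to Savin [S05]. In the other cases we take it from the recent preprints [X26] and [O26]. \textit{Nothing else in the paper depends on these preprints.} In particular, the answers to the two questions above do not.

\begin{thm}\label{t2}
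Let $P$ be a model. If $u_1,u_2$ are exterior IHFs and $u_1-P$, $u_2-P$ are bounded, then
\begin{equation}\label{cmp}
u_1-u_2\leq\max_{\partial\Omega}(u_1-u_2)\ \ \mbox{in}\ \Omega.
\end{equation}
For every $g\in C(\partial\Omega)$ there is exactly one exterior IHF $u$ such that $u|_{\partial\Omega}=g$ and $u-P$ is bounded.
\end{thm}

The bounded term can be described up to $o(1)$.

\begin{thm}\label{t3}
Let $u$ be an exterior IHF and $P$ a model with $u-P$ bounded.

(i) If $P=\lambda|x|$ with $\lambda\neq0$, then $u=P+h(x/|x|)+O(1/|x|)$ for a Lipschitz function $h$ on the sphere.

(ii) If $P=0$, or $P=P_{a,\ell}$ with $\ell\neq0$, then $u=P+b+o(1)$ for a constant $b$.

(iii) If $P=a\cdot x$ with $a\neq0$, then the limits $b_\pm:=\lim_{\tau\to\pm\infty}(u-P)(\tau a)$ exist and $b_+\leq b_-$. Two exterior IHFs with the same $P,b_+,b_-$ differ by $o(1)$ at infinity.
\end{thm}

Several of our tools come from earlier work. The passage from the planar equation to the heat equation is Aronsson's hodograph method; see [Br26] and [X26]. Brustad used it, with a theta function, to compute the infinity potential of a square (see [Br26, Section 3.1]). Extension by rotation is studied in [G15]. The anisotropic scaling and its limit equation are due to Evans and Savin [ES08], and Lemma \ref{bony} is a version of Bony's maximum principle [B69]. The idea of placing an entire IHF on one side of $u$ is from [HZ19]. With the Liouville theorem it gives (A), but no rate on the other side. The main new points are the function $\Theta$, the proof that it governs every unbounded deviation from a plane, and the proof of \eqref{cmp} for linear $P$.

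Section 2 collects preliminary results and Section 3 constructs $\Theta$. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 4, 5 and 6. Section 7 contains examples and the question that we leave open.

\section{Preliminaries}

We use the following standard facts freely (see [J93], [ACJ04]). On bounded open sets the comparison principle holds and the Dirichlet problem is solvable. Locally bounded families of IHFs are locally equi-Lipschitz, and their limits are IHFs. A nonnegative IHF in $B_{4R}$ satisfies Harnack's inequality $\sup_{B_R}u\leq3\inf_{B_R}u$. We also need the following results.

\begin{thm}\label{known}
(i) {\rm [HZ19, Theorem 1]} If $u$ is an exterior IHF with $u=O(|x|)$ at infinity, then either $u-\lambda|x|$ attains its maximum and minimum on $\partial\Omega$ for some $\lambda\in\R$, or $u=a\cdot x+o(|x|)$ for some $a\neq0$.

(ii) {\rm [CGW07, Theorem 3.2]} Any two bounded exterior IHFs satisfy \eqref{cmp}.

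(iii) {\rm [CEG01]} An IHF in $\R^n$ lying below an affine function is affine.
\end{thm}

\begin{thm}[{[X26], [O26]}]\label{L}
Let $\gamma_2=4/3$. For each $n\geq3$ there is $\gamma_n>1$ such that, for all $n\geq2$, every IHF $W$ in $\R^n$ with $W=o(|x|^{\gamma_n})$ is affine.
\end{thm}

Indeed, by [X26, Theorem 1.3], a nonaffine entire planar IHF of polynomial growth has a nonzero blow down of homogeneity $d^2/(2d-1)\geq4/3$, for some integer $d\geq2$. For $n\geq3$, the main theorem of [O26] gives $\alpha_n>0$ with $[DW]_{C^{0,\alpha_n}(B_{R/2})}\leq CR^{-1-\alpha_n}\operatorname{osc}_{B_R}W$, and we take $\gamma_n=1+\alpha_n$.

\begin{lemma}\label{lip}
Let $u$ be an exterior IHF with $|u(x)|\leq|x|+o(|x|)$. There are $R>1$ and $C$ such that $u$ is $1$-Lipschitz on every segment in $B_R^c$, and $|u(x)-u(y)|\leq|x-y|+C$ on $\bar\Omega$. Hence $v:=u-t$ satisfies
\begin{equation}\label{one}
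v(x',t)\leq v(y',\tau)+\frac{|x'-y'|^2}{2(t-\tau)}+C\quad\mbox{for}\ t>\tau,
\end{equation}
and $C$ may be omitted if the segment between the two points lies in $B_R^c$.
\end{lemma}

\begin{proof}
Let $R:=2+\max_{\partial B_1}|u|$ and $|y|\geq R$. If $u(y)\geq0$, the cone $u(y)+(1+\epsilon)|x-y|$ lies above $u$ on $\partial B_1$ and near infinity. By \textit{CCP},
\begin{equation}\label{cone}
u(x)\leq u(y)+|x-y|\quad\mbox{for}\ |x|\geq1.
\end{equation}
Similarly, $u(x)\geq u(y)-|x-y|$ if $u(y)\leq0$. This proves the first claim when $u$ has the same sign at both ends of a segment. Otherwise we split the segment at a zero of $u$. The second claim follows with $C:=\operatorname{osc}_{\bar\Omega\cap\bar B_R}u$. For \eqref{one}, use $\sqrt{p^2+q^2}\leq p+q^2/(2p)$.
\end{proof}

For $L,\rho>0$ define
$$u[L,\rho](x',t):=\frac{u(L\rho^2x',L\rho^3t)-L\rho^3t}{L\rho}.$$
This scaling preserves \eqref{one}, with $C/(L\rho)$ in place of $C$. If $u$ is an IHF, then $u[L,\rho]$ is a viscosity solution of $\mathcal L_\varepsilon\phi=0$ with $\varepsilon=\rho^{-2}$, where
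$$\mathcal L_\varepsilon\phi:=D^2\phi(\xi,\xi),\qquad\xi:=(D'\phi,\,1+\varepsilon\phi_t),\qquad D':=D_{x'}.$$
We denote the upper and lower relaxed limits by $\limsup^*$ and $\liminf_*$. If $u$ is an exterior IHF, $\rho_j\to\infty$ and $\inf L_j>0$, then these limits of $u[L_j,\rho_j]$ are respectively a subsolution and a supersolution of $\mathcal L_0\phi=0$ in $\R^n\backslash\{0\}$; see [CIL92, Section 6].

\begin{lemma}\label{bony}
Let $\Phi$ be a smooth solution of $\mathcal L_\varepsilon\Phi=0$ in an open set, with $\varepsilon\Phi_t\equiv0$. Let $f\leq\Phi$ be an upper semicontinuous subsolution (possibly $-\infty$ somewhere), or let $f\geq\Phi$ be a lower semicontinuous supersolution. If $f=\Phi$ at one point of a \emph{streamline} $(y(t),t)$, $\dot y=D'\Phi(y,t)$, then $f=\Phi$ on the whole streamline.
\end{lemma}

\begin{proof}
We treat subsolutions. If the claim fails, there is a time $t_1$ of contact and there are arbitrarily close times $t_0$ without contact. Assume $h:=t_1-t_0>0$; in the other case replace $t-t_0$ by $t_0-t$ below. Put
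$$\psi:=t-t_0+N|x'-y(t)|^2,\qquad\mathcal O:=\{t>t_0,\ \psi<2h\},$$
where $N\geq1$ is so large that $f<\Phi$ on $\bar{\mathcal O}\cap\{t=t_0\}$. Let $\Lambda$ be a Lipschitz constant of $D'\Phi$ near $(y(t_1),t_1)$, and let $\xi=(D'\Phi,1)$. For small $h$,
$$\xi\cdot D\psi=1+2N(x'-y)\cdot\big(D'\Phi(x',t)-D'\Phi(y,t)\big)\geq1-4\Lambda h\geq\tfrac12\ \ \mbox{in}\ \mathcal O.$$
Let $\chi:=e^{-k\psi}-e^{-2kh}$. With a bounded vector field $\beta$ depending only on $\Phi$,
$$\mathcal L_\varepsilon(\Phi-\eta\chi)=-\eta\big(D^2\chi(\xi,\xi)+\beta\cdot D\chi\big)+O(\eta^2).$$
The bracket is at least $e^{-k\psi}(k^2/4-Ck)$. Take $k$ large and then $\eta>0$ small. Then $\mathcal L_\varepsilon(\Phi-\eta\chi)<0$ in $\mathcal O$, and $f\leq\Phi-\eta\chi$ on $\partial\mathcal O$. But $f>\Phi-\eta\chi$ at $(y(t_1),t_1)\in\mathcal O$. So $f-\Phi+\eta\chi$ has an interior maximum, which contradicts the subsolution property.
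\end{proof}

The next lemma brings information from infinity back to $\partial\Omega$.

\begin{lemma}\label{tilt}
Let $\rho_j\to\infty$ and $\inf L_j>0$. Let $f_j,g_j$ be exterior IHFs converging to $f,g$ locally uniformly in $\bar\Omega$, with $f_j\leq t+C$. Put $H:=\limsup^*(f_j[L_j,\rho_j]-g_j[L_j,\rho_j])$. Suppose that
\begin{equation}\label{H}
H+\delta t<0\ \ \mbox{on}\ \partial Q
\end{equation}
for some $\delta>0$ and some bounded open set $Q\ni0$. Then $f-g\leq\max_{\partial\Omega}(f-g)$ in $\Omega$.
\end{lemma}

\begin{proof}
By compactness, $f_j[L_j,\rho_j]-g_j[L_j,\rho_j]+\delta t\leq-c<0$ on $\partial Q$ for large $j$. Let $\epsilon_j:=\delta\rho_j^{-2}$ and $Q_j:=\{(L_j\rho_j^2x',L_j\rho_j^3t):x\in Q\}$. These sets exhaust $\R^n$, and
$$(1+\epsilon_j)f_j-g_j\leq-cL_j\rho_j+C\epsilon_j\to-\infty\ \ \mbox{on}\ \partial Q_j.$$
Compare the IHFs $(1+\epsilon_j)f_j$ and $g_j$ in $\Omega\cap Q_j$ and let $j\to\infty$.
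\end{proof}

For an upper semicontinuous $H$, condition \eqref{H} holds with small $\delta$ whenever
\begin{equation}\label{H2}
H\leq0\ \ \mbox{on}\ \partial Q\qquad\mbox{and}\qquad H<0\ \ \mbox{on}\ \partial Q\cap\{t\geq0\}.
\end{equation}
Moreover, \eqref{H} survives uniformly small perturbations of $H$.

\begin{lemma}\label{half}
Let $f_1,f_2$ be $1$-Lipschitz on $\bar\Pi\subset\R^2$, with $f_1-t$ and $f_2-t$ bounded. If $\triangle_\infty f_1\geq0\geq\triangle_\infty f_2$ in $\Pi$ and $f_1\leq f_2$ on $\partial\Pi$, then $f_1\leq f_2$ in $\Pi$.
\end{lemma}

\begin{proof}
Write $\omega_\varphi:=(\sin\varphi,\cos\varphi)$ and fix $\eta>0$. The functions $f_i(0,t)-t$ are monotone and bounded. So there is $\varrho_0$ such that they vary by at most $\eta$ on each ray $\pm t\geq\varrho_0$. For $0<\epsilon<1$ and all $\varrho\geq0$ we then have
$$f_1(\varrho\omega_\epsilon)\leq f_1(\varrho\omega_0)+\eta+\epsilon\varrho_0,\qquad f_2(\varrho\omega_{\pi-\epsilon})\geq f_2(\varrho\omega_\pi)-\eta-\epsilon\varrho_0.$$
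For $\varrho\leq\varrho_0$ this is the Lipschitz bound. For $\varrho>\varrho_0$, apply the Lipschitz bound along the tilted ray from radius $\varrho_0$ to radius $\varrho$, and use the choice of $\varrho_0$.

On the sector $\epsilon\leq\varphi\leq\pi$ consider the supersolution $\tilde f_2(\varrho\omega_\varphi):=f_2(\varrho\omega_{\varphi-\epsilon})$. On both sides of the sector, $f_1\leq\tilde f_2+\eta+\epsilon\varrho_0$. Also,
$$\tilde f_2-f_1=2\varrho\sin(\varphi-\tfrac\epsilon2)\sin\tfrac\epsilon2+O(1)\to+\infty$$
uniformly as $\varrho\to\infty$. So $f_1\leq\tilde f_2+\eta+\epsilon\varrho_0$ in the sector. Let $\epsilon\to0$ and then $\eta\to0$.
\end{proof}

\section{The function $\Theta$}

\begin{prop}\label{p1}
$Z$ is a homeomorphism from $(0,\pi)\times(0,\infty)$ onto $\Pi$. The function $\Theta$ extends to a $1$-Lipschitz function on $\R^n$ which is an IHF in $\R^n\backslash\{0\}$. Moreover:

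(i) $\Theta(te_n)=t$ for $t\leq0$, $\Theta(te_n)\leq0$ for $0\leq t\leq2$, and $\Theta\leq t$ in $\R^n$;

(ii) $\Theta_\ell$ is nonincreasing in $\ell\geq0$;

(iii) $D\Theta(x)\to e_n$ as $x\to\infty$ with $x'\neq0$.
\end{prop}

\begin{proof}
\textit{Step 1. Identities.} Put $\nu:=(-\sin\theta,\cos\theta)$ and $\nu':=d\nu/d\theta$. Then $Z=(Z^1,Z^2)=e^s(-w_{\theta\theta}\nu+w_\theta\nu')$. Since $w_s=w_{\theta\theta}$, we have $K_s=K_{\theta\theta}$ and
\begin{equation}\label{dZ}
Z_\theta=e^sK_\theta\nu,\qquad Z_s=e^s(K_s\nu-K_\theta\nu').
\end{equation}
Thus $dK=e^{-s}\nu\cdot dZ$ and $\det DZ=-e^{2s}K_\theta^2$.

Fix $s$ and let $c=\cos\theta$. By the Jacobi triple product, $w=F(c)$ with
$$F(c)=\prod_{m\geq1}(1-e^{-2ms})\Big((1-e^{-(2m-1)s})^2+2e^{-(2m-1)s}(1+c)\Big).$$
Hence $F''>0$ and $F'''>0$ on $[-1,1]$. By Rolle's theorem, the second derivatives of the partial products have only real zeros. So $F''$ is log-concave on $[-1,1]$, that is, $F'''/F''$ is nonincreasing. Differentiation gives
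$$Z^1=e^s\sin^3\theta\,F''(c),\qquad K_\theta=\sin^3\theta\,F''(c)\Big(\frac{F'''(c)}{F''(c)}-\frac{3c}{1-c^2}\Big).$$
Therefore $K_\theta(\cdot,s)$ has exactly one zero $\theta_*(s)$ in $(0,\pi)$. This zero is simple, and $K_\theta$ passes there from negative to positive values. On the smooth curve $\Gamma:=\{\theta=\theta_*(s)\}$ we have $K_s=K_{\theta\theta}>0$. On the lines $\theta=0,\pi$ we have $K_\theta=0$ and $K_s=K_{\theta\theta}=-3F''(\pm1)<0$.

\textit{Step 2. The ends of the strip.} As $s\to\infty$, $Z\to(0,2)$ and $K\to-1$ uniformly. For small $s$ we use Poisson's formula
$$w=\sum_{j\in\mathbb Z}G(\theta+2\pi j,s),\qquad G(\theta,s):=\sqrt{\pi/s}\,e^{-\theta^2/(4s)}.$$
It shows that $Z\to0$ and $K\to0$ as $s\to0$, uniformly on each interval $[\theta_0,\pi]$ with $\theta_0>0$. For $0\leq\theta\leq1$, put $\zeta:=\theta/\sqrt{2s}$. Then
\begin{equation}\label{gauss}
w=G(1+\mathcal E),\qquad w_\theta=-\frac G{2s}(\theta+\mathcal E),\qquad w_{\theta\theta}=\frac G{2s}(\zeta^2-1+\mathcal E),
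\end{equation}
where each $\mathcal E$ is $O(e^{-1/s})$. Let $(\theta,s)\to(0,0)$. If $\zeta$ stays bounded, then $|Z|\geq c_0/s\to\infty$. If $\zeta\to\infty$, then $w_{\theta\theta}>0$, $Z=-w_{\theta\theta}((0,1)+o(1))$ and $K=-w_{\theta\theta}(1+o(1))$. Consequently,
\begin{equation}\label{end}
\mbox{if}\ s_j\to0\ \mbox{and}\ Z(\theta_j,s_j)\to(r,t),\ \mbox{then}\ r=0,\ t\leq0\ \mbox{and}\ K(\theta_j,s_j)\to t.
\end{equation}

\textit{Step 3. $Z$ is a homeomorphism.} By \eqref{dZ}, $Z^1(\cdot,s)$ increases from $0$ to a maximum $r_*(s)$ at $\theta_*(s)$ and then decreases to $0$. Also $r_*'=-e^sK_s\sin\theta_*<0$. By Step 2, $r_*(\infty)=0$ and $r_*(0+)=\infty$ (take $\zeta=1$ in \eqref{gauss}). So for each $r_0>0$ the set $\{Z^1=r_0\}$ is a connected regular curve which crosses $\Gamma$ once, and $s\to0$ at both of its ends. As $\det DZ<0$ off $\Gamma$, the function $Z^2$ is strictly monotone along this curve. By \eqref{end}, it has no finite limit at either end. Thus $Z$ is a bijection onto $\Pi$, and a homeomorphism by invariance of domain.

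\textit{Step 4. Extension to the axis.} We first view $\Theta$ as a function on $\Pi$. Off $Z(\Gamma)$ it is smooth and $D\Theta=e^{-s}\nu$. This field is continuous on $\Pi$, and $Z(\Gamma)$ is a smooth graph over the $r$-axis. Hence $\Theta\in C^1(\Pi)$, and $\Theta$ has a $1$-Lipschitz extension to $\bar\Pi$, and so to $\R^n$.

On the lines $\theta=0,\pi$ we have $Z^1=0$. Let $s$ increase from $0$ to $\infty$. By Steps 1 and 2, $Z^2(0,s)$ decreases from $\infty$ to $2$, $Z^2(\pi,s)$ increases from $0$ to $2$, and $K(\pi,s)$ decreases from $0$ to $-1$. Together with \eqref{end}, this shows that the value of $t\neq0$ determines the limit of $s$ as $Z(\theta,s)\to(0,t)$. So $\sigma:=e^{-s}$ extends continuously to $\R^n\backslash\{0\}$. It equals $1$ on the negative axis and vanishes only at $2e_n$. For $x_0\neq0$ we obtain
\begin{equation}\label{slope}
|\Theta(x)-\Theta(x_0)|\leq(\sigma(x_0)+o(1))|x-x_0|\quad\mbox{as}\ x\to x_0.
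\end{equation}
We also obtain the first two claims of (i). The third follows from $\Theta(x)\leq-T+|x+Te_n|$ as $T\to\infty$. For $\ell>0$ and $x'\neq0$ we have $\partial_\ell\Theta_\ell=K-e^{-s}\nu\cdot Z=-w<0$, evaluated at the parameters of $x/\ell$. With (i), this gives (ii). If $|Z|\to\infty$, then $(\theta,s)\to(0,0)$, which gives (iii).

\textit{Step 5. The equation.} Let $x_0\neq0$ and $\sigma_0:=\sigma(x_0)>0$. We claim that, for each sign, there are $0\neq h_j\to0$ with
\begin{equation}\label{updown}
\pm(\Theta(x_0+h_j)-\Theta(x_0))\geq\sigma_0|h_j|.
\end{equation}
This is clear on the negative axis. Otherwise $x_0$ corresponds to some $(\theta_0,s_0)\in[0,\pi]\times(0,\infty)$. By \eqref{dZ}, $|dK|=e^{-s}|dZ|$ along any curve on which $s$ is constant or $K_\theta=0$. So it suffices to find two such arcs from $(\theta_0,s_0)$ in $\{s\leq s_0\}$, with $K$ strictly increasing on one and strictly decreasing on the other. If $K_\theta(\theta_0,s_0)\neq0$, move $\theta$ in the two directions. If $K_\theta(\theta_0,s_0)=0$, moving $\theta$ changes $K$ with the sign of $K_{\theta\theta}\neq0$. Following the zero set of $K_\theta$ towards smaller $s$ changes $K$ with the sign of $-K_s=-K_{\theta\theta}$. This proves \eqref{updown}.

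Now let $\phi\in C^2$ touch $\Theta$ from above at $x_0\neq0$. By \eqref{slope}, $|D\phi(x_0)|\leq\sigma(x_0)$. If $\sigma(x_0)=0$, then $\triangle_\infty\phi(x_0)=0$. Otherwise \eqref{updown} gives
$$\sigma_0|h_j|\leq D\phi(x_0)\cdot h_j+\tfrac12D^2\phi(x_0)(h_j,h_j)+o(|h_j|^2).$$
Hence $h_j/|h_j|\to D\phi(x_0)/\sigma_0$ and $\triangle_\infty\phi(x_0)\geq0$. Test functions from below are treated in the same way.
\end{proof}

Next we find the profile of $\Theta-t$ at infinity. For $\zeta\geq0$ and $y>0$, put $E:=\sqrt{2\pi}\,e^{-\zeta^2/2}$ and
\begin{equation}\label{V}
r=y^2\zeta^3E,\qquad t=y^3(1-\zeta^2)E,\qquad V=-\tfrac12y(3+\zeta^4)E.
\end{equation}
The ratio $t/r^{3/2}$ depends only on $\zeta$. It has derivative $-\frac12(3-\zeta^2)^2\zeta^{-11/2}E^{-1/2}$ and decreases from $+\infty$ to $-\infty$. So \eqref{V} defines a continuous negative function $V(x)$ off the ray $\{x'=0,\ t\leq0\}$. Treating $\zeta\geq\frac12$ and $\zeta\leq\frac12$ separately, we find $|V|\leq C(r^{1/2}+t_+^{1/3})$. Hence $V$ extends continuously by $0$ to this ray. Clearly
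$$V(\rho^2x',\rho^3t)=\rho V(x',t),\qquad V(x',0)=-\kappa\sqrt{|x'|}.$$

The Jacobian of $(\zeta,y)\mapsto(r,t)$ is $y^4\zeta^2(3-\zeta^2)^2E^2$. So $V$ is smooth in the region $0<\zeta<\sqrt3$, and there
$$V_r=-\zeta/y,\qquad V_t+\tfrac12V_r^2=-1/(2y^2).$$
On the curves $y=\mbox{const}$ we have $dr/dt=-\zeta/y=V_r$. Thus they are streamlines, and $\mathcal L_0V=(\partial_t+V_r\partial_r)(V_t+\frac12V_r^2)=0$ in this region. For fixed $y$, the arcs $0\leq\zeta\leq1$ in all meridian half planes form a graph over a closed disc in $\{t=0\}$. We call it a \textit{cap}. Its rim lies in $\{t=0\}$, and all its arcs end at its vertex on the positive axis. Every point of the positive axis is the vertex of a cap.

\begin{prop}\label{p2}
For $\ell\geq0$, $\Theta_\ell[1,\rho]\to V_\ell$ locally uniformly in $\R^n$ as $\rho\to\infty$, where $V_\ell(x):=\sqrt\ell\,V(x',\sqrt\ell\,t)$. The function $V_\ell$ is nonincreasing in $\ell$, and strictly decreasing in $\ell$ on $\{t\geq0\}\backslash\{0\}$. For every $\ell\in\R$,
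\begin{equation}\label{exp}
\Theta_\ell(x)=t-\kappa\operatorname{sgn}(\ell)\sqrt{|\ell||x'|}+o(|x|^{1/2})\quad\mbox{as}\ x\to\infty.
\end{equation}
\end{prop}

\begin{proof}
Fix $\zeta,y>0$ and take $\theta=\zeta/(y\rho)$, $s=1/(2y^2\rho^2)$. Then $G=\rho yE$, and
$$K-Z^2=-w+(e^s\cos\theta-1)w_{\theta\theta}+e^s\sin\theta\,w_\theta.$$
By \eqref{gauss}, the triple $(\rho^{-2}Z^1,\rho^{-3}Z^2,\rho^{-1}(K-Z^2))$ converges to \eqref{V}. So each point $x$ off the axis is a limit of points $x_\rho$ with $\Theta[1,\rho](x_\rho)\to V(x)$. The functions $\Theta[1,\rho]$ satisfy \eqref{one} with $C=0$. Given $x\in\R^n$ and $h>0$, choose $y'\neq0$ with $|y'-x'|\leq h$. Then both relaxed limits of $\Theta[1,\rho]$ at $x$ lie between $V(y',t+h)-h/2$ and $V(y',t-h)+h/2$. Since $V$ is continuous, $\Theta[1,\rho]\to V$ locally uniformly. For $\ell>0$ it follows that $\Theta_\ell[1,\rho](x)\to\ell V(x/\ell)=V_\ell(x)$.

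Monotonicity in $\ell$ follows from Proposition \ref{p1}(ii). It is strict on $\{t\geq0\}\backslash\{0\}$, because $V$ is negative there and nonincreasing in $t$. Finally, with $\rho=|x|^{1/2}$,
$$\rho^{-1}(\Theta(x)-t)=\Theta[1,\rho](\rho^{-2}x',\rho^{-3}t)=V(\rho^{-2}x',0)+o(1).$$
This is \eqref{exp} for $\ell=1$, and the other cases follow by scaling.
\end{proof}

By \eqref{exp}, the difference of two distinct models is unbounded, and $\Theta_\ell$ depends continuously on $\ell$, also at $\ell=0$. Note also that $\Theta_{-\ell}(x)=-\Theta_\ell(-x)$.

\begin{lemma}\label{order}
Let $0\leq\ell_2<\ell_1$. If $u_1,u_2$ are exterior IHFs with $u_1\leq\Theta_{\ell_1}+C$ and $u_2\geq\Theta_{\ell_2}-C$, then \eqref{cmp} holds.
\end{lemma}

\begin{proof}
Apply Lemma \ref{tilt} with $L_j=1$ and $Q=B_1$. Here $H\leq V_{\ell_1}-V_{\ell_2}$, so \eqref{H2} holds.
\end{proof}

\section{Proof of Theorem \ref{t1}}

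\begin{proof}[Proof of Theorem \ref{t1}]
\textit{Step 1. (B) implies (A).} Following [HZ19], let $w_k$ be the IHF in $B_k$ with $w_k=u$ on $\partial B_k$. Replacing $u$ by $-u$ if necessary, we may assume that $c_k:=\max_{\partial\Omega}(w_k-u)\geq0$ for infinitely many $k$. For these $k$, $W_k:=w_k-c_k\leq u$ in $\bar\Omega\cap B_k$, with equality at a point of $\partial\Omega$. Let $1<R<k/4$ and $M_R:=\max_{\partial B_{4R}}|u|$. The maximum principle and Harnack's inequality give
$$0\leq M_R-W_k\leq3\big(M_R+\max_{\partial\Omega}|u|\big)\ \ \mbox{in}\ B_R.$$
So a subsequence converges to an entire IHF $W$ with $W\leq u$ in $\Omega$ and $W=o(|x|^{\gamma_n})$. By Theorem \ref{L}, $W$ is affine.

\textit{Step 2. Normalization.} Assume (A), say $u\geq-C(1+|x|)$. By \textit{CCP}, $\min_{\partial B_R}u$ is concave in $R\geq1$, so it is at most $C'R$. Apply Harnack's inequality to $u+3CR$ along a chain of boundedly many balls centered on $\partial B_R$. This gives $u=O(|x|)$.

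By Theorem \ref{known}(i), it remains to treat $u=a\cdot x+o(|x|)$ with $a\neq0$. The affine function in (A) then has slope $a$. After a rotation, a multiplication and possibly the change $u\mapsto-u(-x)$, we may assume that
$$v:=u-t=o(|x|)\qquad\mbox{and}\qquad v\leq C.$$
Define
$$\ell_*:=\sup\{\ell\geq0:\sup(u-\Theta_\ell)<\infty\},\qquad\ell^*:=\inf\{\ell\geq0:\inf(u-\Theta_\ell)>-\infty\}.$$
By \eqref{exp}, $0\leq\ell_*\leq\ell^*\leq\infty$. We will show that $\ell_*=\ell^*<\infty$.

\textit{Step 3. We have $v(0,T)=O(T^{1/3})$ as $T\to+\infty$, and $v(0,T)=o(T^{1/3})$ if $\ell_*=0$.} Suppose that $T_j\to\infty$, $m_j:=-v(0,T_j)>0$ and
$$L_j:=(m_j^3/T_j)^{1/2}\to L\in(0,\infty].$$
Then $\rho_j:=(T_j/m_j)^{1/2}\to\infty$ and $u[L_j,\rho_j](0,1)=-1$. The subsolution $\bar v:=\limsup^*u[L_j,\rho_j]$ satisfies $\bar v\leq0$. By \eqref{one},
$$\bar v(x',t)\leq-1+\frac{|x'|^2}{2(t-1)}\quad\mbox{for}\ t>1.$$
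So $\bar v$ is eventually negative on every vertical line. Lemma \ref{bony} with $\Phi=0$ gives $\bar v<0$ on $\{t\geq0\}\backslash\{0\}$. By \eqref{H2}, $\bar v-V_\eta+\delta t<0$ on $\partial B_1$ for some small $\delta,\eta>0$.

Since $\Theta_{\eta L_j}[L_j,\rho_j]=\Theta_\eta[1,\rho_j]\to V_\eta$, Lemma \ref{tilt} shows that $u-\Theta_{\eta L}$ is bounded above. Here $\Theta_\infty$ means the decreasing limit of the $1$-Lipschitz functions $\Theta_\ell$. By Proposition \ref{p1}(i), $\Theta_\infty(te_n)\leq0$ for all $t\geq0$, whereas $u(te_n)\to\infty$. So $L<\infty$, and $\ell_*\geq\eta L>0$. This proves both claims.

\textit{Step 4. $\ell^*<\infty$.} Let $\underline v:=\liminf_*u[1,j]$ and $Q_1:=\{r<1,\ |t|<1\}$. By Step 3, $u[1,j](0,2)$ is bounded. So \eqref{one} gives $\underline v\geq-C_1$ on $\bar Q_1\backslash\{0\}$. Since $V$ satisfies \eqref{H2}, there are $\delta,c>0$ with $V+\delta t\leq-c$ on $\partial Q_1$. For $\ell\geq1$ let $Q:=\{r<1,\ |t|<\ell^{-1/2}\}$. On $\partial Q$,
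$$V_\ell-\underline v+\ell\delta t=\sqrt\ell\,\big(V(x',\sqrt\ell\,t)+\delta\sqrt\ell\,t\big)-\underline v\leq-c\sqrt\ell+C_1.$$
This is negative for large $\ell$. By Lemma \ref{tilt}, $\Theta_\ell-u$ is then bounded above.

\textit{Step 5. $\ell_*=\ell^*$.} Suppose that $\ell_*<\ell^*$. Choose $\rho_j\to\infty$ with $u[1,\rho_j](0,1)\to q$. Let $\bar v,\underline v$ be the relaxed limits of $u[1,\rho_j]$. Then
$$V_{\ell^*}\leq\underline v\leq\bar v\leq V_{\ell_*}.$$
Since $V_{\ell^*}(0,1)<V_{\ell_*}(0,1)$, we have $q<V_{\ell_*}(0,1)$ or $q>V_{\ell^*}(0,1)$.

In the first case, $\ell_*>0$ by Step 3. By \eqref{one}, $\bar v(0,t_0)\leq q<V_{\ell_*}(0,t_0)$ for some $t_0>1$ close to $1$. As $V_{\ell_*}(x)=\ell_*V(x/\ell_*)$, this function has a cap with vertex $(0,t_0)$, obtained by dilating a cap of $V$. By upper semicontinuity, $\bar v<V_{\ell_*}$ near the vertex, and so somewhere on every streamline of the cap. Lemma \ref{bony} gives $\bar v<V_{\ell_*}$ on the whole closed cap. Let $Q$ be the open region vertically below the cap and above $\{t=-1\}$. Then $\bar v-V_{\ell_*}$ satisfies \eqref{H2}. Hence $\bar v-V_\ell$ satisfies \eqref{H} for some $\ell>\ell_*$. By Lemma \ref{tilt}, $u-\Theta_\ell$ is bounded above, which contradicts the definition of $\ell_*$.

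In the second case, \eqref{one} gives $\underline v(0,t_0)\geq q>V_{\ell^*}(0,t_0)$ for some $t_0<1$ close to $1$. As before, $\underline v>V_{\ell^*}$ on a cap. So $V_\ell-\underline v$ satisfies \eqref{H} for some $0<\ell<\ell^*$. By Lemma \ref{tilt}, $u-\Theta_\ell$ is bounded below, which contradicts the definition of $\ell^*$.

\textit{Step 6. Conclusion.} Put $\ell:=\ell_*=\ell^*$. For $\ell'>\ell$, Lemma \ref{order} gives $u-\Theta_{\ell'}\geq\min_{\partial\Omega}(u-\Theta_{\ell'})$. Letting $\ell'\downarrow\ell$, we get $u-\Theta_\ell\geq\min_{\partial\Omega}(u-\Theta_\ell)$. If $\ell>0$, we obtain $u-\Theta_\ell\leq\max_{\partial\Omega}(u-\Theta_\ell)$ in the same way from $\ell'\uparrow\ell$. If $\ell=0$, then $u-t$ is now bounded, and the upper estimate is the lower estimate for $-u(-x)$. The uniqueness of $P$ and the expansion follow from \eqref{exp}.
\end{proof}

\section{Proof of Theorem \ref{t2}}

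\begin{lemma}\label{lim}
Let $\ell\geq0$, let $u$ be an exterior IHF with $u-\Theta_\ell$ bounded, and put $v:=u-t$. Let $R$ be as in Lemma \ref{lip}.

(i) The limits $b_\pm=b_\pm(u):=\lim_{t\to\pm\infty}v(x',t)$ exist locally uniformly and do not depend on $x'$. They are finite, except that $b_+=-\infty$ when $\ell>0$. We have $v\geq b_+$ on $\{r\geq R\}\cup\{t\geq R\}$ and $v\leq b_-$ on $\{r\geq R\}\cup\{t\leq-R\}$.

(ii) For each fixed $h\in\R^n$, $v(x+h)-v(x)\to0$ as $x\to\infty$.

(iii) If $\ell=0$, then $v(x',t)\to\frac12(b_++b_-)$ as $x'\to\infty$, uniformly for bounded $t$.
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lip}, $v$ is nonincreasing on vertical segments in $B_R^c$. This gives the limits and the inequalities. Independence of $x'$ and local uniformity follow from \eqref{one} in the half spaces $\pm t\geq R$. The behavior of $\Theta_\ell$ on the axis decides which limits are finite.

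(ii) If $x_j\to\infty$, a subsequence of $u(x_j+\cdot)-u(x_j)$ converges locally uniformly to an entire IHF $W$ with $W(0)=0$. By Proposition \ref{p1}(iii), $W-t$ is bounded. So $W=t$ by Theorem \ref{known}(iii).

(iii) For $r\geq R$ put $f(r,t):=\max_{|x'|=r}u(x',t)$. This function is $1$-Lipschitz. It is a subsolution in two variables: if $\phi$ touches $f$ from above, then $\phi(|x'|,t)$ touches $u$ from above and has the same infinity Laplacian. Given $\epsilon>0$, choose $N$ with $f(R,t)-t\leq b_++\epsilon$ for $t\geq N$. Put
$$f_1(r,t):=f(R+r,N+t),\qquad f_2(r,t):=2N+b_++b_-+\epsilon-f(R+r,N-t).$$
One of the numbers $N\pm t$ is at least $N$, and $f(R,t)-t\leq b_-$ for all $t$. So $f_1\leq f_2$ on $\partial\Pi$, and hence in $\Pi$ by Lemma \ref{half}. At $t=0$ this says that $2v(x',N)\leq b_++b_-+\epsilon$ for $|x'|\geq R$. By (ii), $\limsup_{x'\to\infty}v(x',0)\leq\frac12(b_++b_-)$. The same argument for $-u(-x)$ gives the lower bound. The uniformity in $t$ follows from (ii) and the monotonicity in $t$.
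\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We first prove \eqref{cmp}. For $P=0$ it is Theorem \ref{known}(ii). For $P=\lambda|x|$ with $\lambda>0$, we have $u_1-(1+\epsilon)u_2\to-\infty$ at infinity. We apply the comparison principle and let $\epsilon\to0$. The case $\lambda<0$ is symmetric.

By symmetry, it remains to consider $P=\Theta_\ell$ with $\ell\geq0$. By continuity, it suffices to prove \eqref{cmp} with $A$ replaced by its closed $\epsilon$-neighborhood, for all small $\epsilon$. So we may assume that $u_1,u_2$ are IHFs in a neighborhood of $\bar\Omega$. Then small translates of $u_1$, and the dilations $u_1^\lambda(x):=\lambda u_1(x/\lambda)$ with $\lambda$ near $1$, are IHFs in a neighborhood of $\bar\Omega$.

If $\ell>0$, then $u_1^\lambda-\Theta_{\lambda\ell}$ is bounded. We apply Lemma \ref{order} to $u_1^\lambda$ and $u_2$ for $\lambda>1$, and let $\lambda\downarrow1$.

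Now let $\ell=0$. Put $v_i:=u_i-t$ and $d:=u_1-u_2$. Suppose that
\begin{equation}\label{bad}
M:=\sup_\Omega d>\max_{\partial\Omega}d.
\end{equation}

\textit{Step 1. The supremum is not attained.} Suppose that the closed set $\Sigma:=\{d=M\}\subset\Omega$ is nonempty. Take a small $h_0<\operatorname{dist}(\Sigma,\partial\Omega)$. For $|h|\leq h_0$, the function $v_1(\cdot+h)-v_2$ is a difference of two IHFs and is less than $M$ on $\partial\Omega$. By Lemma \ref{lim}(ii), its upper limit at infinity is at most $M$. The comparison principle gives
$$v_1(x+h)\leq v_2(x)+M\quad\mbox{for}\ x\in\Omega,\ |h|\leq h_0.$$
Hence, for each $z\in\Sigma$,
\begin{equation}\label{ext}
v_1\leq v_1(z)\quad\mbox{and}\quad v_2\geq v_2(z)\quad\mbox{in}\ B_{h_0}(z).
\end{equation}
Apply Lemma \ref{bony} with $\varepsilon=1$ and constant $\Phi$. It shows that $v_1$ and $v_2$ are constant on the vertical diameter of this ball. By iteration, $\Sigma$ contains the whole vertical line through $z$, and $v_i\equiv b_+(u_i)=b_-(u_i)=:b_i$ on this line.

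By \eqref{ext}, $v_1\leq b_1$ and $v_2\geq b_2$ in the tube of radius $h_0$ around the line. By Lemma \ref{lim}(i), $v_1\geq b_1$ for large positive $t$, and $v_2\leq b_2$ for large negative $t$. Lemma \ref{bony}, applied on each vertical line of the tube, now gives $v_i\equiv b_i$ in the tube. So $\Sigma$ is both open and closed in $\R^n$. This is impossible, since $0\notin\Sigma$.

\textit{Step 2. We have $d_\pm:=b_\pm(u_1)-b_\pm(u_2)=M$.} Let $M'$ be the supremum of $d$ on $\partial\Omega\cup(\Omega\cap\{t=0\})$. By Lemma \ref{lim}(iii), $d\to\frac12(d_++d_-)\leq M'$ as $x'\to\infty$, uniformly for bounded $t$. Given $\epsilon>0$, take first $T$ and then $T'$ large. Then
$$(1+\epsilon)u_1-u_2=d+\epsilon t+\epsilon v_1\leq M'+C\epsilon$$
on the boundary of $\Omega\cap\{-T<t<0,\ r<T'\}$, and hence inside, with $C$ independent of $\epsilon,T,T'$. It follows that $d\leq M'$ where $t<0$. The factor $1-\epsilon$ gives the same bound where $t>0$. Thus $M=M'$. By \eqref{bad} and Step 1, this forces $M=\frac12(d_++d_-)$. Since $d_\pm\leq M$, the claim follows.

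\textit{Step 3. Dilation.} For $\lambda$ near $1$, the pair $(u_1^\lambda,u_2)$ also satisfies \eqref{bad}, with its own supremum. Moreover $b_\pm(u_1^\lambda)=\lambda b_\pm(u_1)$. Step 2 for this pair gives
$$\lambda\big(b_-(u_1)-b_+(u_1)\big)=b_-(u_2)-b_+(u_2)\quad\mbox{for all}\ \lambda\ \mbox{near}\ 1.$$
So $b_+(u_i)=b_-(u_i)$ for $i=1,2$. By Lemma \ref{lim}(i), both $v_i$ are constant for large $r$, and there $d=d_+=M$. This contradicts Step 1 and proves \eqref{cmp}.

Uniqueness follows from \eqref{cmp}. Existence is proved by exhaustion, as in [HZ19]. Let $c^-$ and $c^+$ be the minimum and maximum of $g-P$ on $\partial\Omega$. Let $u_k$ be the IHF in $\Omega\cap B_k$ with $u_k=g$ on $\partial\Omega$ and $u_k=P+c^+$ on $\partial B_k$. Then $P+c^-\leq u_k\leq P+c^+$. Given $y\in\partial\Omega$ and $\epsilon>0$, there is $N$ independent of $k$ such that $|u_k(x)-g(y)|\leq\epsilon+N|x-y|$ on $\partial(\Omega\cap B_2)$. By \textit{CCP}, this holds in $\Omega\cap B_2$. So a subsequence converges locally uniformly in $\bar\Omega$ to the required solution.
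\end{proof}

\section{Proof of Theorem \ref{t3}}

\begin{proof}[Proof of Theorem \ref{t3}]
For (i) we may assume $\lambda=1$. Take $R$ so large that \eqref{cone} holds for all $y\in\partial B_R$. For $|\omega|=1$ put $h(\omega):=\min_{|y|=R}(u(y)-\omega\cdot y)$, which is Lipschitz. Comparing $u$ with $(1-\epsilon)\omega\cdot x+h(\omega)-\epsilon R$ outside $B_R$, we get $u(x)\geq\omega\cdot x+h(\omega)$ there. Take $\omega=x/|x|$ and let $y$ be a minimizer. By \eqref{cone},
$$|x|+h(\omega)\leq u(x)\leq h(\omega)+\omega\cdot y+|x-y|=|x|+h(\omega)+O(1/|x|).$$

If $P=0$, choose $x_j\to\infty$ with $u(x_j)\to b:=\liminf_{x\to\infty}u$. Harnack's inequality for $u-b+\epsilon$ shows that $u\to b$ uniformly on the spheres $|x|=|x_j|$. The maximum principle between these spheres gives $u\to b$.

In the remaining cases we may assume $P=\Theta_\ell$ with $\ell\geq0$. Let $\tilde u$ be an exterior IHF with the same $P$ and the same $b_\pm$ as $u$. When $\ell>0$, we can take $\tilde u=\Theta_\ell+b_-$. So it suffices to show that $u-\tilde u\to0$. Put $v:=u-t$ and $\tilde v:=\tilde u-t$, and fix $\epsilon>0$. By Lemma \ref{lim}(i), there is a large $R_1$ such that $v\leq b_-+\epsilon$ and $\tilde v\geq b_+-\epsilon$ on $\partial B_{R_1}$. As $N\to\infty$,
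$$\tilde v(\cdot-Ne_n)\to b_-\ \ \mbox{on}\ \partial B_{R_1},\qquad v(\cdot+Ne_n)\to b_+\ \ \mbox{on}\ \partial B_{R_1}$$
uniformly. Hence, for a large $N$, we have $v\leq\tilde v(\cdot-Ne_n)+2\epsilon$ on $\partial B_{R_1}\cup\partial B_{R_1}(Ne_n)$. This is true also when $b_+=-\infty$. The IHF $t+\tilde v(\cdot-Ne_n)$ differs from $P$ by a bounded function, by Lemma \ref{lim}(ii). So Theorem \ref{t2}, after a dilation, extends the inequality to the exterior of the two balls. By Lemma \ref{lim}(ii) again, $\limsup_{x\to\infty}(v-\tilde v)\leq2\epsilon$. Let $\epsilon\to0$ and exchange the roles of $u$ and $\tilde u$.
\end{proof}

\section{Examples}

For $A=\{0\}$, Theorem \ref{t1} gives the following extension of the Bernstein type theorem of [SWY08].

\begin{cor}\label{c1}
If $u\in C(\R^n)$ is an IHF in $\R^n\backslash\{0\}$ and satisfies (A) or (B), then $u-u(0)$ is a model.
\end{cor}

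\begin{ex}\rm
Savin, Wang and Yu [SWY08] obtained by a limiting procedure a $1$-Lipschitz IHF $U$ in $\R^n\backslash\{0\}$ with $U(te_n)=t$ for $t\leq0$ and $U(e_n)=0$. The Lipschitz bound gives $U\leq t$, so (A) holds. By Corollary \ref{c1}, $U$ is a model. The listed properties force $U=\Theta_\ell$, where $1/\ell$ is the unique positive zero of $t\mapsto\Theta(te_n)$. Therefore
$$U(x)=x_n-\kappa\sqrt{\ell|x'|}+o(|x|^{1/2}).$$
So $U-x_n$ is not bounded below, and its order is exactly $|x|^{1/2}$. This answers [HZ19, Question 1].
\end{ex}

\begin{ex}\rm
Theorem \ref{t2} with $P=\lambda|x|$ or $P=a\cdot x$ answers [HZ19, Question 2] affirmatively. Now fix $g$ and $a\neq0$. By Theorem \ref{t1}, the solutions with $u|_{\partial\Omega}=g$ and $u=a\cdot x+o(|x|)$ form a family with exactly one parameter $\ell\in\R$. By Lemma \ref{order} and symmetry, the family is nonincreasing in $\ell$. This accounts for the nonuniqueness observed in [HZ19, Section 5].
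\end{ex}

\begin{ex}\rm
Let $A=\{0,\beta e_n\}$ with $0<\beta<1$, and take $g=0$ and $P=t$. The solution satisfies $-\beta\leq u-t\leq0$. By \textit{CCP}, also $-|x|\leq u\leq|x-\beta e_n|$. Hence $b_-=0$ and $b_+=-\beta$. After dilating and adding constants, every pair $b_+<b_-$ occurs in Theorem \ref{t3}(iii). In particular, $u-P$ need not have a limit when $P$ is linear.
\end{ex}

Aronsson's solution $|x_1|^{4/3}-|x_2|^{4/3}$ [A84] shows that Theorem \ref{t1} fails in every dimension for growth $O(|x|^{4/3})$. So (B) is optimal in the plane. For $n\geq3$ we have not determined the optimal exponent. By Step 1 of Section 4, Corollary \ref{c1} and Theorem \ref{known}(iii), it is the same as the optimal exponent in Theorem \ref{L}.

\begin{qu}
Can one take $\gamma_n=4/3$ for $n\geq3$?
\end{qu}

\end{document}
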